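\documentclass[draftclsnofoot]{IEEEtran}
\onecolumn
\usepackage{cite}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}
\newcommand{\bX}{{\bf X}}
\newcommand{\bb}{{\bf b}}
\newcommand{\ba}{\bar{\bf b}}

\begin{document}
\title{An Averaging Proof of the Directed Information Bound
in Portfolio Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Permuter, Kim, and Weissman proved that causal side information raises
the optimal expected log wealth in a stock market by at most the
directed information from the side information to the market, with
equality in a horse race. We give a proof of the bound that involves
no optimal portfolio. Given any strategy that uses the side
information, an investor who lacks it holds the conditional mean of
that strategy given the past prices. One application of Jensen's
inequality shows that this costs at most the directed information. The
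argument needs neither the Kuhn--Tucker conditions nor the
Barron--Cover inequality, and it applies to markets with or without
densities.
\end{abstract}

\section{Introduction}
Mutual information entered the theory of investment in 1956, when
Kelly~\cite{Kelly} showed that a gambler who sees $Y$ before betting
on a horse race $X$ improves the optimal growth rate of wealth by
exactly $I(X;Y)$. Barron and Cover~\cite{BC} later proved that in a
general stock market the improvement is at most $I(X;Y)$.

When the market has memory and the side information arrives one day at
a time, the relevant quantity is Massey's directed
information~\cite{Massey},
\begin{equation}\label{e_di}
I(Y^n\to\bX^n):=\sum_{i=1}^n I(\bX_i;Y^i|\bX^{i-1}).
\end{equation}
Write $W^*(\bX^n||Y^n)$ and $W^*(\bX^n)$ for the optimal expected log
wealth with and without causal side information. The main theorem of
Permuter, Kim, and Weissman~\cite[Theorem~3 and Corollary~1]{PKW}
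states that
\begin{equation}\label{e_main}
W^*(\bX^n||Y^n)-W^*(\bX^n)\le I(Y^n\to\bX^n),
\end{equation}
and that horse races attain equality (see~\cite{Survey} for a recent
survey). Their paper also contains separate results on compression and
hypothesis testing, which we do not revisit.

The proof of \eqref{e_main} in~\cite{PKW} moves the maximization
inside the expectation, obtains a one-day optimization problem for
each history, and applies the mismatch inequality
of~\cite[Theorem~1]{BC} to it. That inequality, in turn, rests on the
existence of a log-optimal portfolio $\bb^*$ and on its Kuhn--Tucker
characterization
\begin{equation}\label{e_kt}
E\left[\frac{\bb^t\bX}{\bb^{*t}\bX}\right]\le 1
\quad\text{for every portfolio }\bb,
\end{equation}
which is proved by perturbing $\bb^*$ and passing a one-sided
derivative through the expectation \cite{Bell},
\cite[Secs.~16.2 and 16.4]{CT}. Related bounds appear
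in~\cite{Weinberger,GLW}. Every proof for general markets that we know
of uses the optimality of the uninformed investor's portfolio.

The contribution of this paper is to remove the optimization from the
argument. We compare an arbitrary informed strategy with \emph{its own
average}, and linearity of expectation then does the work of
\eqref{e_kt}. After fixing notation (Sec.~\ref{s_prelim}), we recall
the horse race (Sec.~\ref{s_horse}), which gives the equality case and
suggests the average. The proof of \eqref{e_main}
(Sec.~\ref{s_stock}) uses only the definitions and Jensen's
inequality.

The ingredients are classical. The Jensen step is the change of
measure already used in~\cite{BC}, that is, the easy half of the
Donsker--Varadhan formula. In the form
\begin{equation}\label{e_gmi}
I(X;Y)\ge E\left[\log\frac{q(X,Y)}{\int q(X,y)P_Y(dy)}\right],
\qquad q\ge 0,
\end{equation}
it is familiar from mismatched decoding~\cite{MKLS}. Conditionally
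independent copies of an observation are used to bound excess risk
in~\cite{XR,GLW}, and averaging portfolios in order to average their
returns is the idea behind universal portfolios~\cite{Cover,CO}. What
we add is the observation that for $q(x,y)=\bb(y)^tx$ the denominator
in \eqref{e_gmi} is the return of a portfolio that does not use $Y$,
and that this alone yields \eqref{e_main}.

\section{Preliminaries: Conditional Mutual Information and Causal
Strategies}\label{s_prelim}
Logarithms are in base 2. Random variables take values in standard
Borel spaces, so that conditional distributions exist, and all
functions are measurable.

Let $P$ be the distribution of a triple $(U,V,Z)$, and let
\begin{equation}\label{e_Q}
Q(du,dv,dz):=P_{UZ}(du,dz)\,P_{V|Z}(dv|z)
\end{equation}
be the distribution obtained by redrawing $V$ from $Z$ alone. By
definition, $I(U;V|Z)$ is the Kullback--Leibler divergence $D(P||Q)$.
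When it is finite, $P$ has a density $L=dP/dQ$, the function $\log L$
is $P$-integrable, and
\begin{equation}\label{e_cmi}
I(U;V|Z)=E[\log L].
\end{equation}
For discrete variables, $L=p(u|v,z)/p(u|z)$. Expectations and almost
sure statements refer to the true distribution unless marked
otherwise.

A market consists of random vectors
$\bX_1,\ldots,\bX_n\in[0,\infty)^m$, where the $k$th entry of $\bX_i$
is the factor by which the price of stock $k$ changes on day $i$. The
side information $Y_i$ is revealed before trading on day $i$. The
joint distribution of $\bX^n=(\bX_1,\ldots,\bX_n)$ and
$Y^n=(Y_1,\ldots,Y_n)$ is arbitrary.

A \emph{portfolio} is a probability vector in $\mathbb R^m$. An
\emph{informed strategy} $\bb$ is a sequence of portfolios
$\bb_i=\bb_i(\bX^{i-1},Y^i)$, and it is called \emph{uninformed} if
each $\bb_i$ depends on $\bX^{i-1}$ only. Its wealth and growth are
\begin{equation}
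S(\bb):=\prod_{i=1}^n\bb_i^t\bX_i,\qquad W(\bb):=E[\log S(\bb)].
\end{equation}
We define $W^*(\bX^n||Y^n)$ and $W^*(\bX^n)$ as the suprema of
$W(\bb)$ over the informed and the uninformed strategies,
respectively, for which the expectation exists in $[-\infty,\infty]$.
These agree with the maxima in~\cite{PKW} whenever the latter exist.
Growth rates are obtained by dividing by $n$.

\section{Portfolio Theory}
We begin with horse races, where the optimal strategies are explicit,
and then carry one of their features over to general markets.

\subsection{Equality in a Horse Race}\label{s_horse}
Let $X_i\in\{1,\ldots,m\}$ be the winner of race $i$, paid at odds
$o(X_i|X^{i-1})\in(0,\infty)$, and put
$o(X^n):=\prod_{i=1}^n o(X_i|X^{i-1})$. This is the market in which
$\bX_i$ equals $o(X_i|X^{i-1})$ in coordinate $X_i$ and zero
elsewhere. The histories $\bX^i$ and $X^i$ determine each other, so we
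may use either. The next theorem is \cite[Theorem~1 and
Corollary~1]{PKW}. Its proof is Kelly's standard calculation, included
for completeness.

\begin{theorem}[Proportional betting]\label{t_horse}
In a horse race, the bets ${\bf p}_i:=p(\cdot|X^{i-1},Y^i)$, given by
the conditional distribution of the winner $X_i$, are optimal, and
\eqref{e_main} holds with equality.
\end{theorem}

\begin{IEEEproof}
Conditioning the $i$th term of $\log S(\bb)$ on $(X^{i-1},Y^i)$ gives
\[
W(\bb)=E[\log o(X^n)]-\sum_{i=1}^n H(X_i|X^{i-1},Y^i)
-\sum_{i=1}^n E[D({\bf p}_i||\bb_i)].
\]
The last sum is nonnegative and vanishes when $\bb_i={\bf p}_i$ for
all $i$. The same formula with constant side information gives
$W^*(X^n)=E[\log o(X^n)]-\sum_i H(X_i|X^{i-1})$. The two optima
therefore differ by $\sum_i I(X_i;Y^i|X^{i-1})=I(Y^n\to X^n)$.
\end{IEEEproof}

Observe that the optimal uninformed bet is the average of the optimal
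informed bet:
\[
p(\cdot|X^{i-1})=E[{\bf p}_i|X^{i-1}].
\]
In a general market averaging does not preserve optimality, but it
still loses no more than the directed information.

\subsection{The Upper Bound in a Stock Market}\label{s_stock}
If the directed information is infinite, \eqref{e_main} requires no
proof. The following theorem covers every other case.

\begin{theorem}[Cost of averaging out the side information]
\label{t_main}
Suppose that $I(Y^n\to\bX^n)<\infty$. For any informed strategy $\bb$
with $S(\bb)>0$ a.s., the uninformed strategy
\begin{equation}\label{e_avg}
\ba_i:=E[\bb_i|\bX^{i-1}],\qquad i=1,\ldots,n,
\end{equation}
satisfies $S(\ba)>0$ a.s.\ and
\begin{equation}\label{e_ratio}
E\left[\log\frac{S(\bb)}{S(\ba)}\right]\le I(Y^n\to\bX^n).
\end{equation}
Consequently, $W^*(\bX^n||Y^n)\le W^*(\bX^n)+I(Y^n\to\bX^n)$.
\end{theorem}

\begin{IEEEproof}
An average of probability vectors is a probability vector, so $\ba$ is
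a strategy. Fix $i$, and let $Q$ and $L$ be as in \eqref{e_Q} and
\eqref{e_cmi} for $(U,V,Z)=(\bX_i,Y^i,\bX^{i-1})$. Under $Q$ the side
information is drawn from $\bX^{i-1}$ alone, so by linearity
\begin{equation}\label{e_key}
E_Q[\bb_i^t\bX_i\,|\,\bX^i]=\ba_i^t\bX_i.
\end{equation}
In particular, $\ba_i^t\bX_i=0$ forces $\bb_i^t\bX_i=0$ almost surely
under $Q$, and hence under $P\ll Q$. Thus $S(\ba)>0$ a.s. Let
$R_i:=\bb_i^t\bX_i/\ba_i^t\bX_i$, with $R_i:=0$ where the denominator
vanishes. Then
\begin{align}
E[\log R_i]-I(\bX_i;Y^i|\bX^{i-1})
&\stackrel{(a)}{=}E\left[\log\frac{R_i}{L}\right]
\stackrel{(b)}{\le}\log E\left[\frac{R_i}{L}\right]
\stackrel{(c)}{\le}\log E_Q[R_i]
\stackrel{(d)}{\le}0,\label{e_chain}
\end{align}
where (a) is \eqref{e_cmi}, (b) is Jensen's inequality, (c) holds
because $E[R_i/L]=E_Q[R_i1_{\{L>0\}}]$, and (d) is due to
\eqref{e_key}. The expectations of the logarithms exist in
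$[-\infty,\infty)$, since $R_i/L$ and $\log L$ are integrable. Summing
\eqref{e_chain} over $i$ gives \eqref{e_ratio}.

Finally, any informed strategy with $W(\bb)>-\infty$ has $S(\bb)>0$
a.s., so \eqref{e_ratio} shows that $W(\ba)$ exists and is at least
$W(\bb)-I(Y^n\to\bX^n)$. Since $W(\ba)\le W^*(\bX^n)$, taking the
supremum over $\bb$ proves the last claim.
\end{IEEEproof}

Theorems~\ref{t_horse} and~\ref{t_main} together establish
\eqref{e_main} and its tightness. The case $n=1$ is the mutual
information bound of Barron and Cover. The following example shows
that the Kuhn--Tucker conditions are not present implicitly: they can
fail for $\ba$, even when $\bb$ is optimal.

\begin{example}[Cash and a double-or-nothing stock]
Let $n=1$, let $\bX$ equal $(1,2)$ or $(1,0)$ with equal probability,
and let $Y=\bX$, so that $I(\bX;Y)=1$. The best informed strategy
holds only stock in the first case and only cash in the second, and
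$W(\bb)=\frac12$. Its average is $\ba=(\frac12,\frac12)$, with
$W(\ba)=\frac12\log\frac34<0$. Hence $\ba$ is worse than holding cash.
Nevertheless,
\[
W(\bb)-W(\ba)=\tfrac12\log\tfrac83<1=I(\bX;Y).
\]
With $\ba$ in place of $\bb^*$, the expectation in \eqref{e_kt} equals
$\frac43$ for the all-cash portfolio and $\frac23$ for the all-stock
portfolio. The first value violates \eqref{e_kt}. Step (d) of
\eqref{e_chain} uses only the mean of the two values, which is $1$ by
the construction of $\ba$.
\end{example}

\section{Concluding Remarks}
The directed information bound rests on two facts about investment:
portfolios form a convex set, and the return is linear in the
portfolio. Accordingly, Theorem~\ref{t_main} and its proof remain
valid when both investors are confined to the same closed convex set
of portfolios. The bound also holds one strategy at a time. Every
informed strategy with positive wealth, optimal or not, has the
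explicit uninformed counterpart \eqref{e_avg}, which trails it by at
most $I(Y^n\to\bX^n)$ bits on average.

\end{document}
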